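\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Fundamental characters of loop groups]
{The fundamental characters of a loop group generate its invariants,
except in type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We decide when the fundamental characters of a loop group generate its
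algebra of invariants. For a simply connected semisimple group they always
do, and Steinberg's theory of the adjoint quotient \cite{St} starts from
this fact. For loop groups the question was studied by Kac and Peterson in
1984. The answer turns out to be positive for every affine root system but
one.

Let $G$ be a simply connected simple complex group of rank $l$, and let
$q=e^{2\pi i\tau}$ with $\tau$ in the upper half plane $\H$. The characters
of the affine group $\widehat L(G)\rtimes\C^*$, restricted to the fibre over
$q$, span a graded algebra $\Th(\tau)$ of Weyl group invariant theta
functions. Its projective spectrum is the moduli space of semistable
$G$-bundles on the elliptic curve $\C^*/q^\Z$. By work of Looijenga \cite{Lo}
and of Bernstein and Schwarzman \cite{BS} (see also \cite{FM}), $\Th(\tau)$ is
a polynomial algebra. The natural candidates for its generators are the
fundamental characters $\chi_0,\ldots,\chi_l$, and these are used to define
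the adjoint quotient of a loop group \cite{Br}, \cite{HS}. Their Jacobian is
a multiple $\Phi(\tau)A_\rho$ of the Kac-Weyl denominator, and they generate
$\Th(\tau)$ exactly when $\Phi(\tau)\neq0$. This holds for small $|q|$ by
triangularity. Kac and Peterson \cite[\S4.10]{KP} gave product formulas for
$\Phi$ in all affine types other than $F_4^{(1)}$, $E_6^{(2)}$, $E_7^{(1)}$ and
$E_8^{(1)}$, and conjectured that $\Phi$ has no zeros in these four types
either; see also \cite{IS}. To our knowledge the four cases have remained
open.

We prove the conjecture for $F_4^{(1)}$, $E_6^{(2)}$ and $E_7^{(1)}$, with
explicit product formulas (Theorem \ref{main1}), and we disprove it for
$E_8^{(1)}$ (Theorem \ref{main2}). In that type $\Phi$ is an explicit zero
free product times the cusp form of weight one
\begin{equation}\label{g}
 g(\tau)=q^{1/36}\sum_{m,n\in\Z}q^{12(m^2+mn+n^2)}\big(q^m-q^{1+7m+4n}\big),
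\end{equation}
which has exactly $13$ zeros, counted with multiplicity, on
$\Gamma_1(36)\backslash\H$. So for infinitely many $q$ the nine fundamental
characters of $E_8^{(1)}$ have a common zero. The defect can be repaired. If
the fundamental character of level $6$ is replaced by the character whose
highest weight is the sum of the fundamental weights at the three ends of
the Dynkin diagram, one obtains free generators for every $q$.

A second motivation comes from non-simply connected groups. Wendt \cite{W}
computed the characters on the non-identity components of their loop groups,
in order to use them as coordinates on the moduli spaces of topologically
non-trivial bundles; see also \cite{MW}. It follows from our results that
these characters are coordinates for every $q$, without exception
(Corollary \ref{nsc}).

The main step is to split $\Phi$ into modular functions $\Phi_k$, one for
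each level $k$ of a fundamental weight. Each $\Phi_k$ has poles of order less
than $1/12$ at the cusps. Congruences between Casimir eigenvalues then give
enough information at the cusps to identify almost all of them. The level six
factor of $E_8^{(1)}$ is identified through the representation of
$\SL_2(\Z/36)$ which it generates. We include proofs for the types covered in
\cite{KP}, so nothing below depends on the formulas given there.

Section \ref{prelim} fixes notation, and section \ref{classical} treats the
classical types. The factorization is proved in section \ref{factor}. The
factors are computed in sections \ref{products} and \ref{six}, and the main
theorems are collected in section \ref{results}. The appendix contains the
formulas for the factors and the numerical data used in the proofs.

\section{Affine Lie algebras and their characters}\label{prelim}

\subsection{Theta functions}
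We follow \cite[Chapters 12, 13]{K}. Let $\g$ be an affine Lie algebra of type
$X^{(r)}$, with fundamental weights $\Lambda_0,\ldots,\Lambda_l$ of levels
$k_0=1,k_1,\ldots,k_l$ and dual Coxeter number $h$. In type $E$ we number the
nodes as Bourbaki does. Let $W$ be the finite Weyl group and $M$ the lattice
of translations. We put $\e(x)=e^{2\pi ix}$ and $e^{-\delta}=q=\e(\tau)$.
Whenever a level $k$ is fixed, we write $N=k+h$ and
$$
 A_\xi=\sum_{w\in W}\det(w)\sum_{\lambda\in w\xi+NM}
 q^{|\lambda|^2/2N}e^{\lambda+N\Lambda_0}.
$$
For a dominant weight $\mu=\sum\mu_i\Lambda_i$ of level $k$ with finite part
$\bar\mu$, set
$$
 t(\mu)=\tfrac12|\bar\mu+\bar\rho|^2,\qquad m_\mu=t(\mu)/N-t(0)/h .
$$
The normalized character is
$\chi_\mu=q^{m_\mu}\operatorname{ch}L(\mu)=A_{\bar\mu+\bar\rho}/A_\rho$, where
$A_\rho$ is the numerator for $\mu=0$. We abbreviate $\chi_i=\chi_{\Lambda_i}$
and $m_i=m_{\Lambda_i}$. Let $V_k$ be the $\C$-span of the $\chi_\mu$ of level
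$k$.

For each fixed $\tau$, the $\chi_\mu$ form a basis of the graded algebra
$\Th(\tau)$ of $W$-invariant theta functions. These are the invariant sections
of the powers of an ample line bundle on an Abelian variety of dimension $l$.

\subsection{The Jacobian}
Define $D_je^\lambda=\langle\lambda,\alpha_j^\vee\rangle e^\lambda$ for
$0\le j\le l$. For $f_i\in V_{k_i}$, the Jacobian
$J(f_0,\ldots,f_l)=\det(D_jf_i)$ is an anti-invariant theta function of level
$\sum k_i=h$. So it is $A_\rho$ times a holomorphic function of $\tau$. We define
$\Phi$ by
$$
 J(\chi_0,\ldots,\chi_l)=\Phi(\tau)A_\rho .
$$

\begin{Lemma}\label{equiv}
For $f_i\in V_{k_i}$ and $\tau\in\H$ the following are equivalent.
\begin{enumerate}
\item The function $J(f_0,\ldots,f_l)/A_\rho$ is non-zero at $\tau$.
\item The $f_i$ freely generate $\Th(\tau)$.
\item The $f_i(\cdot,\tau)$ have no common zero.
\end{enumerate}
\end{Lemma}
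\begin{proof}
The Hilbert series of $\Th(\tau)$ is $\prod(1-x^{k_i})^{-1}$. So both (1) and
(2) say that the $f_i(\cdot,\tau)$ are algebraically independent. Ampleness
shows that (2) implies (3). If (3) holds, the $f_i$ define a finite map from
the Abelian variety to a weighted projective space of the same dimension, so
they are independent.
\end{proof}

From now on, except in sections \ref{classical} and \ref{results}, $\g$ is of
one of the seven exceptional types. We write $\ord$ for the least exponent of
a series in fractional powers of $q$. Comparing highest terms gives
\begin{equation}\label{ordPhi}
 \Phi=q^{\sum m_i-t(0)/h}\,(1+O(q)).
\end{equation}

The monomials in the $\operatorname{ch}L(\Lambda_i)$ are related to the
$\operatorname{ch}L(\mu)$ by a matrix which is holomorphic on $\H$ and
unitriangular for the dominance order. So every $f\in V_k$ is a unique
polynomial in $\chi_0,\ldots,\chi_l$ with coefficients meromorphic on $\H$. For
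$k_j=k$, let $\ell_j(f)$ be the coefficient of the monomial $\chi_j$, and put
$\ell_j(\mu)=\ell_j(\chi_\mu)$.

\begin{Lemma}\label{exponents}
Every exponent of $\ell_j(\mu)$ has the form $(t(\mu)-t(\Lambda_j))/N+n$, where
$n\in\Z$ and $\Lambda_j-n\delta\le\mu$. For $\mu\neq\Lambda_j$ all exponents are
positive.
\end{Lemma}
\begin{proof}
The first claim is unitriangularity. With $\nu=\Lambda_j-n\delta$, the exponent
equals $(\mu-\nu,\mu+\nu+2\rho)/2N$, which is positive if $\nu<\mu$.
\end{proof}

\subsection{Coxeter elements}\label{coxeter}
We shall use traces of Coxeter elements in the manner of Kostant \cite{Ko}.
Let $\g$ be of type $E_8^{(1)}$ and fix a node $j$. Let $H_j$ be the simply
connected semisimple group whose diagram is obtained by deleting $j$. The
coefficient of $\alpha_j$ defines a grading
$L(\mu)=\bigoplus_{d\ge0}L(\mu)_d$ by finite dimensional $H_j$-modules. Let
$w_j\in H_j$ represent a Coxeter element. It is conjugate to an element of the
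torus. Hence, up to a power of $q$, the series
$\sum_d\Tr(w_j|L(\mu)_d)q^{d/k_j}$ is the value of $\chi_\mu$ at a point
$z_j=z_j(\tau)$ which does not depend on $\mu$.

A Coxeter element fixes no non-zero weight. So only the weight spaces
$L(\mu)[v\Lambda_j-n\delta]$ with $v,n\in\Z$ contribute to the trace. In
particular, every character whose level is not divisible by $k_j$ vanishes at
$z_j$. For $\mu$ of level $k_j$ we get, after normalizing the central
coordinate of $z_j$,
\begin{equation}\label{coxtrace}
 \sum_n\Tr\big(w_j\,|\,L(\mu)[\Lambda_j-n\delta]\big)\,q^{m_\mu-m_j+n}
 =\chi_\mu(z_j)=\sum_{k_i=k_j}\ell_i(\mu)\chi_i(z_j).
\end{equation}
Here $\chi_j(z_j)=1+O(q)$ and $\ord\chi_i(z_j)\ge0$. By Weyl's formula, a Coxeter
element of $\SL_n$ has trace zero on the module of highest weight $\lambda$ if
two entries of $\lambda+(n-1,\ldots,0)$ are congruent modulo $n$.

\section{The classical types}\label{classical}

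\begin{Prop}\label{classprop}
In the classical types the $\chi_i(\cdot,\tau)$ never have a common zero.
\end{Prop}
\begin{proof}
Let $\theta$ be the odd Jacobi theta function. In types $A_l^{(1)}$ and
$C_l^{(1)}$ the $\chi_i$ span the level one part of $\Th(\tau)$. For every $u$,
this part contains $\prod_{i=0}^l\theta(u+z_i)$ (with $\sum z_i=0$),
respectively $\prod_{i=1}^l\theta(u+z_i)\theta(u-z_i)$. So there is no common
zero.

In the other types we use the usual coordinates, in which the
$\pm\epsilon_i\pm\epsilon_{i'}+n\delta$ are roots. Each end of the Dynkin diagram
is a fork (D), a short root (B) or a long root (C). The types $D_l^{(1)}$,
$B_l^{(1)}$, $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $A_{2l}^{(2)}$ have the ends DD, DB,
DC, BB, BC. We place the origin at the left end. Put $\sigma=0,\frac12,1$
according as the left end is D, B, C, and define $\sigma'$ in the same way for
the right end. At level two we have $N=2(l+\sigma+\sigma')$. For
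$j\in I=\{\sigma,\sigma+1,\ldots,\sigma+l\}$ put
$$
 f_j(u)=\sum_w\operatorname{sgn}(w)\,\e(w(j)u)\,q^{w(j)^2/2N}.
$$
Here $w$ runs through the group generated by the left reflection $x\mapsto-x$
and the right reflection $x\mapsto N-x$. A generator has sign $+1$ if its end is
a fork, and sign $-1$ otherwise.

In rank $l+1$, the set $I$ consists of the coordinates of $\bar\rho$, and $N$ is
the dual Coxeter number. Divide the denominator identity of rank $l+1$ by that
of rank $l$, and expand the determinant along the last variable $u$. This gives
\begin{equation}\label{cauchy}
 \sum_{j\in I}X_j(z)f_j(u)=g_0(u)\prod_{i=1}^l\theta(u+z_i)\theta(u-z_i),
\end{equation}
where $g_0\not\equiv0$ and $X_j=\pm\det(f_{j'}(z_i))_{j'\ne j}/A_\rho$. Let $I_0$
consist of the $2-2\sigma$ smallest and the $2-2\sigma'$ largest elements of $I$.
By the Kac-Weyl formula, $X_j$ is a multiple of a fundamental character
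whenever $j\notin I_0$.

We define a set $Z$ of $|I_0|$ half periods. The left end contributes
$\{0,\frac12\}$, $\{\frac12\}$ or nothing, and the right end contributes
$\{-\frac\tau2,\frac{1-\tau}2\}$, $\{\frac{1-\tau}2\}$ or nothing, according as it
is D, B or C. For $u\in Z$, let $\theta^u$ be the Jacobi theta function vanishing
at $u$. Then $\prod_i\theta^u(z_i)$ is invariant of level one, so it is a
combination of fundamental characters.

Suppose that $z$ is a common zero. Then every point of $Z$ occurs among the
$z_i$ modulo periods. So \eqref{cauchy} is a non-zero combination of the $f_j$,
$j\in I_0$, which vanishes on $Z$. It remains to show that
$\det(f_j(u))_{j\in I_0,u\in Z}\ne0$.

Put $\vartheta[j,\zeta]=\sum_n\zeta^nq^{(j+Nn)^2/2N}$. Let $\zeta$ be the product
of the signs of the two generators, and let $\zeta'=(-1)^N\zeta$. Up to non-zero
factors independent of $j$, the values of $f_j$ at those of the points
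$0,\frac12,-\frac\tau2,\frac{1-\tau}2$ which lie in $Z$ are
$$
 \vartheta[j,\zeta],\quad \e(j/2)\vartheta[j,\zeta'],\quad
 \vartheta[j-\tfrac N2,\zeta],\quad \e(j/2)\vartheta[j-\tfrac N2,\zeta'].
$$
For BC and DC the determinant is thus a non-zero multiple of
$\vartheta[\frac12,-1]$, respectively $\vartheta[0,-1]\vartheta[1,-1]$. These do not
vanish, by the triple product identity.

For the other cases, consider the point
$p_j=(\vartheta[j,1]:\vartheta[j-\frac N2,1])=(\theta_3:\theta_2)(j\tau|N\tau)$.
The quotient $(\theta_2/\theta_3)(\cdot|N\tau)$ is an even elliptic function of
degree two with periods $2$ and $N\tau$. So the $p_j$ with $0\le j\le N/2$ are
distinct. This settles BB. It also settles DD, where the determinant splits
into two $2\times2$ determinants according to the parity of $j$. For DB the three
rows are proportional to $(\pm\theta_4,\theta_3,\theta_2)(j\tau|N\tau)$. By Jacobi's
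quadratic relation these are three distinct points of a smooth conic, so they
are not collinear.
\end{proof}

\section{The factorization of the Jacobian}\label{factor}

\subsection{The modular group}
Let $\Gamma$ be generated by $\Gamma_0(r)$ and
$\left(\begin{smallmatrix}0&-1/\sqrt r\\ \sqrt r&0\end{smallmatrix}\right)$, so
that $\Gamma=\SL_2(\Z)$ in the untwisted types. Modulo $\pm1$ it is a triangle
group with one cusp, generated by an element of order $2$ and one of order $3$,
$4$ or $6$. We write $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Define
integers $a_0,c_0$ by $(a,c)=(a_0,c_0)$ if $\gamma\in\Gamma_0(r)$, and by
$(a,c)=\sqrt r(a_0,c_0)$ otherwise.

The group $\Gamma$ acts on $V_k$, compatibly with products, by
$$
 (f|\gamma)(z,\tau)=\e\Big(\frac{-kc(z,z)}{2(c\tau+d)}\Big)
 f\Big(\frac{\iota_\gamma z}{c\tau+d},\gamma\tau\Big).
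$$
Here $\iota_\gamma=1$ for $\gamma\in\Gamma_0(r)$. Otherwise $\iota_\gamma$ is the
isometric involution which exchanges the directions of the long and short
simple roots of $F_4$ or $G_2$. With the additional factor $(c\tau+d)^{-l/2}$,
and with $N$ in place of $k$, this formula gives an action on the span of the
numerators, defined up to sign for $E_7$. See \cite[Theorems 13.8, 13.9]{K}. A
congruence subgroup acts trivially on $V_k$.

Let $s$ be the level of the even lattice $M$. Thus $s=1$ for $E_8^{(1)}$, $s=2$
for $F_4^{(1)}$ and $E_6^{(2)}$, $s=4$ for $E_7^{(1)}$, and $s=3$ otherwise. The
transformation law of theta series gives
\begin{equation}\label{galois}
 A_\xi|\gamma=\upsilon(\gamma)\,\e\big(ab|\xi|^2/2N\big)A_{a\xi}
 \qquad\text{for }\gamma\in\Gamma_0(sN).
\end{equation}
Here $\upsilon=1$ if $s\le2$, $\upsilon=(\frac d3)$ if $s=3$, and $\upsilon^8=1$ if
$s=4$. We apply this to
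\begin{equation}\label{conj}
 \gamma T^v\gamma^{-1}=\begin{pmatrix}1-vac&va^2\\-vc^2&1+vac\end{pmatrix}.
\end{equation}
If this matrix multiplies $A_{\bar\mu+\bar\rho}$ by $\zeta$, then every $\chi_{\mu'}$
which occurs in $\chi_\mu|\gamma$ satisfies $\e(vt(\mu')/N)=\zeta$. The choice
$v=sN/P$ proves the following lemma.

\begin{Lemma}\label{cong}
Let $p\nmid2r$ be a prime, and let $P$ be the exact power of $p$ dividing $sN$.
If $P|c_0$ and $\chi_{\mu'}$ occurs in $\chi_\mu|\gamma$, then
$(t(\mu')-a^2t(\mu))/N$ is $p$-integral.
\end{Lemma}

\subsection{The factors}
Let $n_k$ be the number of nodes of level $k$. For $n_k>0$ put
$m(k)=\sum_{k_i=k}m_i$, and define $\varepsilon_k\in[0,\frac1{12})$ by
$m(k)+\varepsilon_k\in\frac1{12}\Z$. Table 1 shows that in all seven types
\begin{equation}\label{sumrule}
 \sum_k\big(m(k)+\varepsilon_k\big)-\frac{t(0)}h=\frac{l(r+1)}{48}.
\end{equation}
The right hand side is the order of $\eta_\g=(\eta(\tau)\eta(r\tau))^{l/2}$. Define
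a linear map $R_k$ on $\bigwedge^{n_k}V_k$ by
$R_k(f_1\wedge\cdots\wedge f_{n_k})=\det(\ell_j(f_i))$. For
$y_k=\bigwedge_{k_i=k}\chi_i$ we have $R_k(y_k)=1$. Put
$$
 \Delta_k(\gamma)=\ord R_k(y_k|\gamma).
$$
By Lemma \ref{exponents}, $\Delta_k(\gamma)\ge0$.

\begin{Prop}\label{factorprop}
There are functions $\Phi_k=q^{-\varepsilon_k}(1+O(q))$ such that the maps
$B_k=\Phi_kR_k$ have the following properties.
\begin{enumerate}
\item The functions $B_k(y)$ are holomorphic on $\H$ and have no common zero.
\item $B_k(y|\gamma)=\kappa_k(\gamma)\,B_k(y)\circ\gamma$ for a character $\kappa_k$
of $\Gamma$ with $\kappa_k^{12}=1$.
\item $J(f_0,\ldots,f_l)=\eta_\g\prod_kB_k\big(\bigwedge_{k_i=k}f_i\big)A_\rho$.
\end{enumerate}
In particular $\Phi=\eta_\g\prod_k\Phi_k$, and
$\ord(\Phi_k\circ\gamma)=\Delta_k(\gamma)-\varepsilon_k$.
\end{Prop}
\begin{proof}
The action of $\Gamma$ preserves products of characters of level less than $k$.
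Therefore
$$
 R_k(y|\gamma)=\big(R_k(y)\circ\gamma\big)\,R_k(y_k|\gamma).
$$
So the $R_k(y)$ are meromorphic modular functions for a subgroup of finite
index, and $\gamma\mapsto R_k(y_k|\gamma)$ is a cocycle. Its value at $-1$ is a
sign. In the twisted types this sign is $+1$, because $-1\in W$. In the
untwisted types it can be removed by a character of $\SL_2(\Z)$. Hilbert's
Theorem 90 now gives a modular function $\Phi_k$ for which (2) holds.

The greatest common divisor of the $B_k(y)$ on $\H$ is $\Gamma$-invariant. Let
$j$ be a Hauptmodul of $\Gamma$ with its pole at the cusp, and let $e_0$ be the
order of the stabilizer of $\tau_0$ in $\Gamma/\pm1$. The function
$(j-j(\tau_0))^{1/e_0}$ transforms by a character of order dividing $12$.
Multiplying $\Phi_k$ by powers of such functions, we achieve (1). We normalize
the leading coefficient of $\Phi_k$ to be $1$.

Taking $\gamma=T$ in (2) gives $\ord\Phi_k\equiv m(k)$ modulo $\frac1{12}\Z$. Since
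$\Delta_k\ge0$, a positive order would force $\Phi_k$ to vanish at every cusp,
which is impossible. Hence $\ord\Phi_k\le-\varepsilon_k$.

The matrix $(\partial f_i/\partial\chi_j)$ is block triangular with respect to the
level. So the chain rule gives (3) with $C=\Phi/\prod\Phi_k$ in place of
$\eta_\g$. By (1), $C$ is holomorphic on $\H$. The Jacobian transforms with weight
$l$, because the derivatives of the automorphy factor only add multiples of the
column $(k_if_i)$ to the other columns. As $A_\rho$ has weight $l/2$, a power of
$C/\eta_\g$ is $\Gamma$-invariant. By \eqref{ordPhi} and \eqref{sumrule},
$$
 \ord(C/\eta_\g)=-\sum_k(\ord\Phi_k+\varepsilon_k)\ge0 .
$$
Thus $C=\eta_\g$, and every summand is zero.
\end{proof}

Since $\varepsilon_1=0$, we have $\Phi_1=1$.

\section{Product formulas}\label{products}

\subsection{Siegel functions}
Let $\mathbf B(x)=x^2-x+\frac16$ on $[0,1]$, extended periodically. Put
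$$
 G_{i,n}=q^{n\mathbf B(i/n)/2}\prod_{m\ge0}(1-q^{mn+i})(1-q^{mn+n-i}),\qquad
 [n;e_1,e_2,\ldots]=\prod_iG_{i,n}^{-e_i}.
$$
These are modular functions for congruence subgroups, with neither zeros nor
poles in $\H$. For $\gamma\in\SL_2(\Z)$ and $n'=\gcd(c,n)$ one has (see \cite{Y})
\begin{equation}\label{siegel}
 \ord(G_{i,n}\circ\gamma)=\frac{n'^2}{2n}\,\mathbf B\Big(\frac{ai}{n'}\Big).
\end{equation}
For $\gamma\in\Gamma\setminus\Gamma_0(r)$ the order is $r$ times this expression,
evaluated at $(a_0,c_0)$. The rest of this section proves the following
result.

\begin{Prop}\label{prodprop}
Except for $k=6$ in type $E_8^{(1)}$, the function $\Phi_k$ is the product $U_k$
listed in Table 1.
\end{Prop}

In each case $\ord U_k=-\varepsilon_k$. We call
$\ord(U_k\circ\gamma)+\varepsilon_k$ the \emph{excess} at $\gamma$. It is computed
from \eqref{siegel}, and we shall list all its non-zero values. If
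$\Delta_k(\gamma)$ is at least the excess for all $\gamma$, then $\Phi_k/U_k$ has no
poles on a compact modular curve, so it equals $1$.

\subsection{The cases decided by congruences}
In the following cases the excess is zero unless $P|c_0$ and $a^2\not\equiv1$
modulo $P$. The fourth column lists the weights $\mu'$ which Lemma \ref{cong}
allows in the transforms of the fundamental characters of level $k$. Weights
are named by their entries in Table 2.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|l|}\hline
type, $k$&$P$& &weights $\mu'$&excess\\\hline
$G_2^{(1)},2$&9&$\pm a=2,4$&$13;\ 7$&$(2,1)/3$\\
$F_4^{(1)},2$&11&$\pm a=2,3,4,5$&$63,65;\ 39,51;\ 51,65;\ 39,57$&$(4,7,9,10)/11$\\
$E_6^{(1)},2$&7&$\pm a=2,3$&$57;\ 39$&$3\cdot(3,1)/7$\\
$E_6^{(1)},3$&5&$\pm a=2$&$57$&$3/5$\\
$E_7^{(1)},3$&7&$\pm a=2,3$&$18;\ 30$&$2\cdot(1,5)/7$\\
$E_8^{(1)},3$&11&$\pm a=2,3$&$340,358;\ 358,382$&$(4,7)/11$\\
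 & &$\pm a=4,5$&$310,370;\ 310,340$&$(9,10)/11$\\
$E_8^{(1)},5$&7&$\pm a=2,3$&$390;\ 370$&$(6,2)/7$\\
$E_6^{(2)},2$&7&$a^2=2,4$&$39,51;\ 39,57$&$(5,1)/7$\\
$E_6^{(2)},3$&5&$a^2=2,3,4$&$51;\ 39;\ 57$&$(1,2,3)/5$\\\hline
\end{tabular}
\end{center}

By Lemma \ref{exponents}, for $\mu'\ne\Lambda_j$ the order of $\ell_j(\mu')$ is at
least the representative of $(t(\mu')-t(\Lambda_j))/N$ in $(0,1]$. In every line,
the resulting bound for the determinant $R_k(y_k|\gamma)$ is the listed excess.
For example, take $E_8^{(1)}$, $k=3$ and $a=2$. The fundamental weights are $370$
and $382$. The rows $340$ and $358$ have orders at least $(1,8)/11$ and
$(7,3)/11$, so $\Delta_3\ge4/11$.

For $E_6^{(1)}$ and $E_7^{(1)}$ we have used that $\ell_j(\mu')=0$ unless
$\bar\mu'-\bar\Lambda_j$ lies in the root lattice, and we have listed the data
for the node with $\bar\Lambda_j$ in the root lattice. The centre permutes the
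nodes of level $k$ transitively. It preserves the exponents in Lemma
\ref{exponents} and changes $t/N$ by elements of $\frac1{12}\Z$. So all columns of
the determinant obey the same bound, which accounts for the factors $3$ and
$2$.

\subsection{Four further cases}
Here $n_k=1$, and we put $\xi=\bar\Lambda_j+\bar\rho$. We use \eqref{galois} and
\eqref{conj} directly.

\emph{Type $F_4^{(1)}$, $k=3$.} The excess is $1$ if $8|c$ and $a\equiv\pm3$
modulo $8$. Taking $v=3$, we see that $\Gamma_0(8)$ preserves $2t$ modulo $8$. So it
preserves the span of the two numerators with $2t=75$ and $2t=51$. On this span
$T^8$ acts trivially. So does $\Gamma(8)$, since $\SL_2(\Z/3)$ is generated by the
conjugates of $T^8$. We may therefore assume that $24|c$ and $a\equiv\pm5$ modulo
$24$. In the usual coordinates $\xi=\frac12(15,7,5,1)$, and
$5\xi-12(3,2,1,0)=\frac12(3,-13,1,5)$ is conjugate to the weight with $2t=51$. Its
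exponents are positive integers, so $\Delta_3\ge1$.

\emph{Type $E_6^{(2)}$, $k=4$.} The excess is $\frac14$ if $c\equiv4$ modulo $8$, and
$\frac12$ if $8|c$ and $a\equiv\pm3$ modulo $8$. We have the same $\xi$, with the
form doubled, and $t/N=75/16$. Modulo $16M$ we have
$9\xi\equiv\frac12(7,-1,13,9)$. A sign change and an even permutation carry this
vector to $\frac12(13,9,7,1)$. The reflection in $(1,-1,-1,-1)$ and another sign
change carry that to $\xi$. Hence $A_{9\xi}=-A_\xi$. If $c\equiv4$ modulo $8$, then
\eqref{conj} with $v=2$ multiplies $A_\xi$ by $-\e(2t/N)$, so
$\Delta_4\ge\frac14$. If $8|c$, then with $v=1$ the factor is $\e(a^2t/N)$, so
$\Delta_4\ge\frac12$ for $a\equiv\pm3$.

\emph{Type $D_4^{(3)}$, $k=2$.} The excess is $\frac14$ if $c\equiv6$ modulo $12$ or
$c\in4\sqrt3\,\Z$. Identify $M$ with $\Z[\omega]$, where $\omega=\e(1/3)$. We may take
$\xi=4+\omega$, and $t/N=13/8$. Modulo $8$, the element $5\xi$ is $\omega^2$ times the
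complex conjugate of $\xi$. So $A_{5\xi}=-A_\xi$. In both cases \eqref{conj} with
$v=2$ multiplies $A_\xi$ by $-\e(2t/N)$, so $\Delta_2\ge\frac14$.

\emph{Type $D_4^{(3)}$, $k=3$.} The excess is $\frac13$, respectively $\frac23$, if
$9|c$ and $a\equiv\pm2$, respectively $\pm4$, modulo $9$. Here $\xi\in M$ and
$t/N=19/9$. With $v=1$ the factor is $\e(a^2t/N)$, which gives these bounds.

\subsection{Level two of $E_7^{(1)}$ and $E_8^{(1)}$}
Expand the quadratic monomials in the level one characters in the basis
$(\chi_\mu)$ of $V_2$, and let $\pi(\tau)$ be their exterior product. The map
$y\mapsto y\wedge\pi(\tau)\in\det V_2$ is holomorphic, equivariant up to a
character, and proportional to $R_2$. By Proposition \ref{factorprop} it is $B_2$
times a holomorphic function which is $\Gamma$-invariant up to a character. This
function is constant if $y_2\wedge\pi$ has order $-\varepsilon_2$.

The coefficients of $\pi$ are computed from the branching functions of products
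of two level one modules. These are characters $x_\Delta$ of the unitary
Virasoro modules of lowest weight $\Delta$ and central charge $\frac12$ for $E_8$,
respectively $\frac7{10}$ for $E_7$ \cite{KW}. For $E_8$ the coefficient of
$\chi_{2\Lambda_0}$ in $\chi_0^2$ is $x_0=[16;0,1,1,1,1]$, of order $-\frac1{48}$.

For $E_7$, the minor of $\chi_0^2,\chi_7^2,\chi_0\chi_7$ at
$2\Lambda_0,2\Lambda_7,\Lambda_0+\Lambda_7$ is $(x_0^2-x_{3/2}^2)x_{3/80}$. We have
\begin{align*}
 \eta\cdot(x_0\mp x_{3/2})&=q^{1/80}\sum_n(-1)^n(\pm q^{1/2})^{(5n^2+n)/2},\\
 \eta\cdot x_{3/80}&=q^{1/20}\sum_n(-1)^nq^{5n^2+n}.
\end{align*}
By the triple product identity the minor is $[10;1,3,2]$, of order
$-\frac1{20}$.

\subsection{Level four of $E_7^{(1)}$ and $E_8^{(1)}$}
Here $N=2p$ with $p=11$, respectively $p=17$. By Table 2, all exponents of the
$\ell_j(\mu)$ lie in $\frac1p\Z$. The same then holds for every
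$(\Phi_4/U_4)\circ\gamma$. So $\Phi_4/U_4$ is invariant under a congruence subgroup,
under $T$, and under all conjugates of $T^p$. By Wohlfahrt's theorem \cite{Wo}, a
congruence subgroup containing these conjugates contains $\Gamma(p)$. Hence
$\Phi_4/U_4$ is a function on $X_1(p)$. Its poles lie at the cusps with $p|c$, which
have width one and are indexed by $\pm a$.

For $E_7^{(1)}$ the excess at $\pm a=2,3,4,5$ is $(1,21,5,8)/11$. Lemma \ref{cong}
allows the weights $56,30,42,48$, which give the bounds $(1,10,5,8)/11$. So
$\Phi_4/U_4$ has at most one simple pole. It is constant because $X_1(11)$ has
genus one.

For $E_8^{(1)}$ the nodes of level four are $6$ and $3$, with $t=400$ and $t=408$.
We claim the following lower bounds.
\begin{center}\small
\begin{tabular}{|c|cccccccc|}\hline
$t(\mu)$&310&340&358&370&372&382&390&410\\\hline
$17\ord\ell_6(\mu)$&6&4&13&2&$20^*$&8&12&5\\
$17\ord\ell_3(\mu)$&$19^*$&17&9&15&16&4&$25^*$&1\\\hline
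\end{tabular}
\end{center}
The entries without a star are least positive residues. The entry $19$ holds
because $\Lambda_3-n\delta\le4\Lambda_0$ forces $n\ge4$. For the other two we must
exclude the exponents $\frac3{17}$ and $\frac8{17}$. In each case the other entry
of the column is larger. So by \eqref{coxtrace} the coefficient in question is
a trace of $w_j$.

For $\mu=2\Lambda_8$ and $j=6$ it is the trace on $L(\mu)_0$. This is the
$\SL_4$-module $(2,2,0,0)$, so the trace is zero. For $\mu=\Lambda_1+\Lambda_8$ and
$j=3$ it is the trace on $L(\mu)_1$. Here $H_3=\SL_2\times\SL_8$. The module
$L(\mu)_1$ is the quotient of $\g_{-1}\otimes L(\mu)_0$ by the irreducible module of
highest weight $\mu-\alpha_3$, where $\g_{-1}$ is the part of $\g$ of degree $-1$ in
$\alpha_3$. The trace on $L(\mu)_0$ is zero, since its $\SL_2$-factor is $\C^2$. The
$\SL_8$-part of $\mu-\alpha_3$ is $(2,2,1,1,1,1,0,0)$, which has trace zero as well.
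This proves the claim.

Each cusp with $17|c$ is represented by some $\gamma\in\Gamma_0(34)$. By
\eqref{galois}, $\gamma$ permutes the characters up to scalars, and it multiplies
$t$ by $a^2$ modulo $17$. This determines the image of the weight $400$. The
weights $340$ and $408$ are the only ones with $17|t$. In the usual coordinates,
$$
 3\,(0,1,2,3,4,5,7,24)\equiv(0,3,6,9,12,-19,-13,4)\pmod{34M}.
$$
The first vector has $t=340$. The second has $t=408$, and its products with all
roots are less than $34$. So $a=3$ exchanges the two weights, and therefore
exactly the non-squares modulo $17$ do. We obtain the following table.
\begin{center}\small
\begin{tabular}{|c|ccccccc|}\hline
$\pm a$&2&3&4&5&6&7&8\\\hline
image of $400$&410&370&382&310&358&390&372\\
image of $408$&408&340&408&340&340&340&408\\
bound for $17\Delta_4$&5&19&8&23&13&29&20\\
$17\cdot$excess&5&19&8&23&13&63&37\\\hline
\end{tabular}
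\end{center}
Thus $\Phi_4/U_4$ has degree at most $3$. The curve $X_1(17)$ has genus $5$, and its
quotient by the diamond involution $\langle4\rangle$ has genus $1$. A non-constant
function of degree at most $3$ cannot factor through this quotient. The
Castelnuovo-Severi inequality would then give $5\le2+(3-1)$. So $\Phi_4=U_4$, and
Proposition \ref{prodprop} is proved.

\section{The level six factor of $E_8^{(1)}$}\label{six}

\subsection{Representations of $\SL_2(\Z/36)$}
We consider finite dimensional spaces of holomorphic modular forms of weight
one on $\Gamma(36)$ which are stable under
$\SL_2(\Z/36)=\SL_2(\Z/4)\times\SL_2(\Z/9)$. The \emph{spectrum} of such a space is
the set of $n\in\Z/36$ for which $\e(n/36)$ is an eigenvalue of $T$. For
representations of the two factors we record $n$ modulo $4$ and modulo $9$. We
call the space \emph{admissible} if its spectrum contains no $n$ with
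$$
 n\equiv2\ (4),\qquad n\equiv0,6\ (9),\qquad\text{or}\qquad n\equiv29\ (36).
$$
Let $\mathbf z$ be the central element $(-1,1)$, which is the scalar matrix $19$.

\begin{Lemma}\label{unique}
Let $\cU$ be admissible and irreducible. Suppose that the eigenspace $n=1$ is
spanned by a form $q^{1/36}+\cdots$. Then this form is determined by the sign of
$\mathbf z$ on $\cU$. If the sign is $+$, then $\cU$ contains
$\eta(2\tau)\eta(6\tau)$.
\end{Lemma}
\begin{proof}
Write $\cU=\alpha\otimes\beta$. The spectrum of $\beta$ contains $1$, but not $0$, $2$
or $6$. The restriction of $\beta$ to
$\Gamma(3)/\Gamma(9)\cong\mathfrak{sl}_2(\mathbb F_3)$ is supported on one non-zero
coadjoint orbit. For a semisimple orbit, $T^3$ would have both primitive cube
roots of unity as eigenvalues. Since $T$ is conjugate to $T^4$, the spectrum
would contain $2$. So the orbit is nilpotent, and it is the one of the two
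nilpotent orbits which produces $n\equiv1$ modulo $3$.

The stabilizer is $\Gamma_0(3)$, and $\Gamma_0(3)/\Gamma(3)$ is cyclic, generated by
$-T$. By Clifford theory, $\beta$ is induced from a character of $\Gamma_0(3)$ which
is determined by its values at $T$ and $-1$. The value at $T$ has $3|n$, so
$n\equiv3$ modulo $9$. The value at $-1$ is determined by $\mathbf z$, since the
weight is odd.

The irreducible representations of $\SL_2(\Z/4)$ are the twists by characters of
those of its quotient $S_4$. Those whose spectrum contains $1$ but not $2$ have
the spectra $\{1\}$, $\{1,3\}$, $\{0,1,3\}$ and the central signs $-,-,+$. In the
first case $\cU$ would contain a form with character on $\Gamma_0(3)$ with
$n\equiv21$. Its order would be at least $\frac{21}{36}>\frac4{12}$, contrary to the
valence formula. So the sign of $\mathbf z$ determines $\cU$ up to isomorphism.

Let $\iota$ be an isomorphism between two such spaces which matches the normalized
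forms. The forms $f-\iota f$ make up a stable space, and none of them has a term
$q^{n/36}$ with $n\le2$. Their quotients by $\eta^2$ are therefore bounded at all
cusps, hence constant. As $\eta^2$ has $n=3$, the two normalized forms agree.

Suppose that the sign is $+$. Then $\alpha$ is induced from a character of
$\Gamma_0(2)$ with $n\equiv0$ modulo $4$. So $\cU$ contains a form with character on
$\Gamma_0(6)$ whose orders at the cusps of widths $1,2,3,6$ are at least
$\frac{12}{36},\frac3{36},\frac4{36},\frac1{36}$. These exhaust the valence formula,
and they are the orders of $\eta(2\tau)\eta(6\tau)$.
\end{proof}

\subsection{The formula for $\Phi_6$}
Let $\cO=\Z[\omega]$, and let $\mu_3\subset\mu_6$ be its groups of roots of unity. The
lattice $12\sqrt{-3}\,\cO$ with the quadratic form $|\lambda|^2/36$ is even of level
$36$, and its dual is $\cO$. For
$$
 (x,y)\in\cO/4\times\cO/3\sqrt{-3}=\cO/12\sqrt{-3}
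$$
put $\theta_{x,y}=\sum_{\lambda\equiv(x,y)}q^{|\lambda|^2/36}$. These series transform by
the Weil representation (see \cite{Sch}), which commutes with the action of
$\mu_6\times\mu_6$ on the indices. Complex conjugation gives
$\theta_{\omega,1}=\theta_{\omega^2,1}$, and $4-3\omega$ represents $(\omega,1)$. Hence the
series \eqref{g} is
$$
 g=\theta_{1,1}-\theta_{\omega,1}=\sum_{u\in\mu_3}u\,\theta_{u,1}.
$$
The node of level six is $4$. Put $\Lambda_*=\Lambda_0+\Lambda_1+\Lambda_2$.

\begin{Prop}\label{sixprop}
We have $\Phi_6=g/\eta^2$. The function $B_6(\chi_{\Lambda_*})$ is a non-zero multiple
of $\eta(2\tau)\eta(6\tau)/\eta(\tau)^2$.
\end{Prop}
\begin{proof}
By Proposition \ref{factorprop}, $\cU=\eta^2B_6(V_6)$ is a stable space of cusp
forms of weight one on $\Gamma(36)$. The form $\eta^2B_6(\chi_\mu)$ has
$n\equiv t(\mu)-459$. By Table 2, the $27$ weights of level six give the following
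values of $n$, where exponents denote multiplicities:
$$
 1^2,\ 3^2,\ 4,\ 7^3,\ 11,\ 12,\ 13^2,\ 16,\ 19^3,\ 21^3,\ 23,\ 25^2,\ 28,\ 31^3,\ 35 .
$$
So $\cU$ is admissible.

Let $f=\eta^2\Phi_6$ and $\xi=\bar\Lambda_4+\bar\rho=(0,1,3,4,5,6,7,28)$. Then
$$
 19\xi\equiv(0,-17,-15,4,-13,6,-11,-8)\pmod{36M}.
$$
This vector has the same length as $\xi$, and it has product $37$ with a root. So
it is congruent to a shorter vector. By \eqref{galois}, $\mathbf z$ therefore maps
$\chi_4$ to a multiple of a different character. Lemma \ref{exponents} shows that
$f\pm f|\mathbf z=q^{1/36}+\cdots$. These two forms span the eigenspace $n=1$ of $\cU$,
and they have opposite signs under $\mathbf z$. So each of them generates an
irreducible space as in Lemma \ref{unique}.

Now let $\psi$ be one of the two characters of $\mu_6$ with $\psi(\omega)=\omega$. Let
$\cW_\psi$ be the stable space of all $\sum\phi(x,y)\theta_{x,y}$ with
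$\phi(ux,u'y)=\psi(u/u')\phi(x,y)$ for $u,u'\in\mu_6$. Such a $\phi$ vanishes if $x=0$
or $y\in3\cO$. So on its support the norm is $0,1,3$ modulo $4$ and $1,3,4,7$ modulo
$9$. Thus $\cW_\psi$ is admissible. The indices of norm $1$ modulo $36$ form the
single orbit $\mu_6\times\mu_6$. Hence the eigenspace $n=1$ is spanned by
$$
 g_\psi=\sum_{u\in\mu_6}\psi(u)\theta_{u,1}=q^{1/36}+\cdots.
$$
The element $\mathbf z$ has opposite signs on the two spaces $\cW_\psi$. By Lemma
\ref{unique}, the two forms $f\pm f|\mathbf z$ are the two forms $g_\psi$. Adding them
gives $f=g$.

By the same lemma, $\cU$ contains $\eta(2\tau)\eta(6\tau)$, which has $n=12$. The only
weight with $n=12$ is $\Lambda_*$, for which $t=435$.
\end{proof}

\subsection{The zeros}

\begin{Prop}\label{zeros}
The form $g$ has exactly $13$ zeros on $\Gamma_1(36)\backslash\H$, counted with
multiplicity.
\end{Prop}
\begin{proof}
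The form $g$ transforms by a character of $\Gamma_1(36)$. The group
$\pm\Gamma_1(36)$ has index $432$ and no elliptic points. So the number of zeros is
$36-\sum\ord(g|\gamma)$, summed over the $432$ cosets. We have
$$
 g|\gamma=\sum_{\lambda\in\cO}\phi(\lambda)\phi'(\lambda)\,q^{|\lambda|^2/36}.
$$
Here $\phi$ and $\phi'$ are the images of $\sum_{u\in\mu_3}u\delta_u$ and $\delta_1$ under
$\gamma$ in the Weil representations of $\cO/4$ and $\cO/3\sqrt{-3}$. Always
$\phi(ux)=u\phi(x)$ for $u\in\mu_3$. Up to non-zero factors which depend only on
$\gamma$ and on the norm of the argument, finite Fourier transformation gives the
following.
\begin{itemize}
\item If $c$ is odd, then $\phi(x)=\sum_{u\in\mu_3}u\,i^{\pm\Tr(\bar ux)}$. If
$c\equiv2$ modulo $4$, then $\phi$ vanishes on $2\cO$ and has the values $1,-1,1,1$ at
$1,-1,\sqrt{-3},-\sqrt{-3}$. If $4|c$, then $\phi=\sum_{u\in\mu_3}u\delta_{au}$.
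\item If $3\nmid c$, then $\phi'(y)=\zeta^{\Tr y}$ for a primitive ninth root of unity
$\zeta$. If $c\equiv\pm3$ modulo $9$, then $\phi'$ is the indicator function of
$a+3\cO$. If $9|c$, then $\phi'=\delta_a$.
\end{itemize}

If $3\nmid c$, the coefficient of $q^{1/36}$ is a non-zero multiple of
$(\zeta^2-\zeta^{-1})(\phi(1)-\zeta^{-1}\phi(-1))$. This is not zero, because
$\zeta\notin\Q(i)$.

If $3|c$, we may assume that $a\equiv1$ modulo $3$. Let $C_n$ be the sum of
$\phi(\lambda)$ over all $\lambda\in1+3\cO$ of norm $n$. Then $36\ord(g|\gamma)$ is the
least $n$ with $C_n\ne0$, subject to $n\equiv a^2$ modulo $9$ if $9|c$. For odd $c$, the
sums $C_1,C_4,C_7$ are $-1\pm i$, $2$, $-1\mp3i$. For $c\equiv2$ modulo $4$ we have
$C_4=0$, while $C_1,C_7,C_{13}$ are non-zero. For $4|c$ only elements
$\lambda\in a\mu_3+4\cO$ contribute. Up to conjugation, the smallest such elements in
the three norm classes modulo $9$ are
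\begin{align*}
 &1,\quad -5+3\omega,\quad -5-9\omega&&\text{of norms }1,49,61,
 &&\text{if }a\equiv1\ (4),\\
 &1-3\omega,\quad -5,\quad 1+9\omega&&\text{of norms }13,25,73,
 &&\text{if }a\equiv3\ (4).
\end{align*}
In each case $C_n=\pm1$. This gives the following table. In each column the listed
values occur equally often.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\gcd(c,36)$&36&18&9&12&other\\\hline
number of cosets&6&6&24&12&384\\
$36\ord(g|\gamma)$&$1,13,25,49,61,73$&$1,7,13$&$1,4,7$&$1,13$&1\\\hline
\end{tabular}
\end{center}
The orders add up to $(222+42+96+84+384)/36=23$, which leaves $13$ zeros.
\end{proof}

\section{Generators for the invariants}\label{results}

\subsection{The fundamental characters}
Lemma \ref{equiv} and Propositions \ref{classprop}, \ref{factorprop} and
\ref{prodprop} give our first theorem.

\begin{Theorem}\label{main1}
Let $\g$ be an affine Lie algebra, twisted or not, of type other than
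$E_8^{(1)}$. Then for every $\tau\in\H$ the fundamental characters have no common
zero and freely generate $\Th(\tau)$. In the exceptional types their Jacobian is
$$
 J(\chi_0,\ldots,\chi_l)=\big(\eta(\tau)\eta(r\tau)\big)^{l/2}
 \prod_{k\ge2}U_k(\tau)\cdot A_\rho ,
$$
with the products $U_k$ of Table 1.
\end{Theorem}

\begin{Theorem}\label{main2}
Let $\g$ be of type $E_8^{(1)}$, and let $g$ be the series \eqref{g}.
\begin{enumerate}
\item We have $J(\chi_0,\ldots,\chi_8)=\eta^6\,U_2U_3U_4U_5\,g\cdot A_\rho$.
\item The fundamental characters generate $\Th(\tau)$ if and only if
$g(\tau)\ne0$. The form $g$ has $13$ zeros on $\Gamma_1(36)\backslash\H$, counted with
multiplicity. If $g(\tau)=0$, then all nine fundamental characters vanish at the
point $z_4(\tau)$.
\item For every $\tau\in\H$, the characters $\chi_i$ with $i\ne4$, together with
$\chi_{\Lambda_0+\Lambda_1+\Lambda_2}$, freely generate $\Th(\tau)$.
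\end{enumerate}
\end{Theorem}
\begin{proof}
Propositions \ref{factorprop}, \ref{prodprop} and \ref{sixprop} give (1). They also
show that the Jacobian of the system in (3) is obtained from (1) by replacing $g$
with a non-zero multiple of $\eta(2\tau)\eta(6\tau)$. Now Lemma \ref{equiv} and
Proposition \ref{zeros} give (3) and the first two claims of (2).

By section \ref{coxeter}, the $\chi_i$ with $i\ne4$ always vanish at $z_4$. So
$\chi_{\Lambda_*}(z_4)=\ell_4(\Lambda_*)\chi_4(z_4)$. The left hand side is holomorphic
in $\tau$, while $\ell_4(\Lambda_*)=B_6(\chi_{\Lambda_*})/\Phi_6$ has a pole at each zero
of $g$. Hence $\chi_4(z_4)$ vanishes there.
\end{proof}

\begin{Remark}
The expansion of $g$ begins
$$
 g=q^{1/36}\big(1-q-q^6-q^9-q^{10}+2q^{11}+2q^{12}+2q^{13}-q^{16}-q^{17}-q^{20}
 -\cdots\big).
$$
Numerically, one zero lies near $q=0.61+0.53i$. Since the zero set is invariant
under $\Gamma_1(36)$, the exceptional values of $q$ accumulate at every point of the
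unit circle.
\end{Remark}

\subsection{Non-simply connected groups}
Let $c\ne1$ be a central element of a simply connected simple group
$\widetilde G$, and let $\sigma_c$ be the corresponding automorphism of the affine
Dynkin diagram. It represents a non-identity component of the loop group of
$\widetilde G/\langle c\rangle$. For a $\sigma_c$-invariant dominant weight $\mu$, let
$\chi^{\sigma_c}_\mu$ be the character of $L(\mu)$ on this component, as in \cite{W}.

We use the following result \cite{FSS}, \cite[Sections 5.3, 5.4]{W}. Suppose that
$\sigma_c$ is not transitive on the nodes. Then there is an affine Lie algebra, the
orbit Lie algebra, whose nodes are the $\sigma_c$-orbits. Up to normalization,
$\chi^{\sigma_c}_\mu$ is the character of its irreducible module with the same Dynkin
labels as $\mu$.

\begin{Cor}\label{nsc}
Suppose that $\sigma_c$ is not transitive. For a $\sigma_c$-orbit $O$ of nodes put
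$\Lambda_O=\sum_{i\in O}\Lambda_i$. For every $\tau\in\H$, the characters
$\chi^{\sigma_c}_{\Lambda_O}$ have no common zero, and they freely generate the algebra
spanned by all $\chi^{\sigma_c}_\mu$.
\end{Cor}
\begin{proof}
The $\chi^{\sigma_c}_{\Lambda_O}$ are the fundamental characters of the orbit Lie
algebra. This algebra is of classical type, or of type $G_2^{(1)}$ or $F_4^{(1)}$. So
Theorem \ref{main1} applies.
\end{proof}

The projective spectrum of this algebra is the space of semisimple conjugacy
classes described in \cite[Section 3.3]{W}, which is the moduli space of
semistable bundles of topological type $c$ on $\C^*/q^\Z$. So the characters
$\chi^{\sigma_c}_{\Lambda_O}$ identify this moduli space with a weighted projective
space for every $q$. In the excluded transitive case the moduli space is a point.

\section{Appendix: Data for the exceptional types}

Table 1 lists the factors $\Phi_k$ and the numbers in \eqref{sumrule}. We have
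$\varepsilon_1=0$ and $\Phi_1=1$ throughout.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|l|}
\multicolumn{7}{c}{\textsc{Table 1}}\\\hline
type&$t(0)/h$&$m(1)$&$k$&$m(k)+\varepsilon_k$&$\varepsilon_k$&$\Phi_k$\\\hline
$G_2^{(1)}$&$7/12$&$1/6$&2&$1/2$&$1/36$&$[9;1,1,1]$\\\hline
$F_4^{(1)}$&$13/6$&$1/6$&2&$7/6$&$1/22$&$[11;2,1,1,1,1]$\\
&&&3&$1$&$1/24$&$[8;2,1,0,1]$\\\hline
$E_6^{(1)}$&$13/4$&$7/12$&2&$23/12$&$1/14$&$[7;3,3]$\\
&&&3&$1$&$1/20$&$[5;3]$\\\hline
$E_7^{(1)}$&$133/24$&$1/6$&2&$2$&$1/20$&$[10;1,3,2]$\\
&&&3&$13/6$&$1/14$&$[7;4,0,2]$\\
&&&4&$3/2$&$7/132$&$[11;2,2,1,0,2]$\\\hline
$E_8^{(1)}$&$31/3$&$-1/3$&2&$7/6$&$1/48$&$[16;0,1,1,1,1]$\\
&&&3&$13/6$&$1/22$&$[11;2,1,1,1,1]$\\
&&&4&$19/6$&$7/102$&$[17;3,1,2,2,1,2,1,2]$\\
&&&5&$2$&$1/21$&$[7;2,2]$\\
&&&6&$5/2$&$1/18$&$g/\eta^2$\\\hline
$E_6^{(2)}$&$13/4$&$-1/4$&2&$5/4$&$1/28$&$[14;0,1,1,1]$\\
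&&&3&$1$&$1/20$&$[10;1,1,0,1]$\\
&&&4&$3/2$&$1/16$&$[8;1,2]$\\\hline
$D_4^{(3)}$&$7/6$&$-1/6$&2&$1/2$&$1/24$&$[12;0,1,1]$\\
&&&3&$1$&$1/18$&$[9;1,0,1]$\\\hline
\end{tabular}
\end{center}

Table 2 lists the values $t(\mu)$, computed from the inverse Cartan matrix. The
dominant weights of level $k$ correspond to the entries in line $k$ together with
those in the preceding lines of the same type. Fundamental weights of level $k$
are printed in bold. For $E_6^{(1)}$ and $E_7^{(1)}$ only the weights with $\bar\mu$ in
the root lattice are listed.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\multicolumn{4}{c}{\textsc{Table 2}}\\\hline
type&quantity&$k$&values\\\hline
$G_2^{(1)}$&$3t$&2&7, 13, \textbf{19}, 21\\\hline
$F_4^{(1)}$&$2t$&2&39, 51, \textbf{57}, \textbf{63}, 65\\
&&3&71, \textbf{75}, 78, 81\\\hline
$E_6^{(1)}$&$t$&2&39, \textbf{51}, 57\\
&&3&\textbf{63}, 66, 66, 69, 69\\\hline
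$E_7^{(1)}$&$t-399/4$&3&0, 18, 28, 30, \textbf{36}, 42\\
&&4&38, 48, 50, \textbf{54}, 56, 58, 60, 62, 66\\\hline
$E_8^{(1)}$&$t$&3&310, 340, 358, \textbf{370}, \textbf{382}\\
&&4&372, 390, \textbf{400}, \textbf{408}, 410\\
&&5&403, 415, 422, \textbf{430}, 435\\
&&6&406, 424, 434, 436, 442, 444, 448, 454, \textbf{460}, 462, 463, 466\\\hline
$E_6^{(2)}$&$t$&2&39, \textbf{51}, \textbf{57}\\
&&3&\textbf{63}\\
&&4&65, 71, \textbf{75}, 79\\\hline
$D_4^{(3)}$&$t$&2&7, \textbf{13}\\
&&3&\textbf{19}\\\hline
\end{tabular}
\end{center}

\end{document}
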